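\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\sub}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{$l_\infty$-fitting Euclidean distances in fixed dimension:\\
approximation in the plane and hardness from dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a dissimilarity $d$ on an $n$-element set and a fixed integer $k$, we seek points of $\R^k$ whose Euclidean distances are closest to $d$ in the $l_\infty$-norm. It is easy to decide whether the error can be zero. We prove that the optimal error is nevertheless NP-hard to approximate within a factor $n^{c/\log\log n}$ for every $k\ge5$, and within $n^{1/12-\eta}$, for any $\eta>0$, for every $k\ge12$. For $k=2$ we give a constant-factor approximation algorithm running in polynomial time. The previous constant-factor algorithm for the plane took quasipolynomial time.
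\end{abstract}

\section{Introduction}

\noindent{\bf 1.1. Seriation and scaling.}
A basic task of data analysis is to explain a matrix of measured dissimilarities by a simple structure. Hierarchical clustering looks for an ultrametric, phylogeny for a tree, seriation for a linear order, and \emph{multidimensional scaling} for a configuration of points in a Euclidean space of small dimension. Scaling is used to visualize data, to locate sensors and to reconstruct molecules. It has also served for seriation, the order being read from a planar configuration \cite{Ke}.

Exact data of each of these types can be recognized in polynomial time. Suppose now that every entry may be wrong by at most $\eps$. Can we efficiently find a structure that fits all entries up to $O(\eps)$? The answer is positive for ultrametrics and for trees, and Chepoi and Seston \cite{ChSe} proved that it is positive for seriation. We take up the Euclidean model. The answer turns out to be positive in the plane and, unless P${}={}$NP, negative in every dimension from five on.

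\sub{1.2. Definitions and the problem.}
A \emph{dissimilarity} on a set $X$ of $n$ elements is a symmetric nonnegative function $d$ on $X^2$ vanishing on the diagonal. Inputs are rational, hence integral after scaling. We write $|\cdot|$ for the Euclidean norm. The \emph{error} of a map $z:X\to\R^k$ is
\[
\max_{x,y\in X}\big|\,|z(x)-z(y)|-d(x,y)\big|,
\]
and $\eps_k(d)$ denotes the least possible error. The dimension $k$ is not part of the input.

\medskip\noindent{\bf Problem $l_\infty$-FITTING-IN-$\R^k$:}
{\it Given a dissimilarity $d$ on $X$, find a map $X\to\R^k$ of minimum error.}

\sub{1.3. Related work.}
Under the $l_\infty$-error, also called additive distortion, ultrametrics can be fitted optimally \cite{FKW}. Tree-distances can be fitted within a factor 3 \cite{ABFPT}, line-distances within a factor 2 \cite{HIL}, and Robinson dissimilarities within a factor 16 \cite{ChSe}. For the line, any factor below $7/5$ is NP-hard \cite{HIL}. B\u adoiu \cite{Ba} obtained a constant factor for the $l_1$-plane. The work closest to ours is that of B\u adoiu, Demaine, Hajiaghayi and Indyk \cite{BDHI}, who obtained a constant factor for the Euclidean plane in quasipolynomial time. To our knowledge, no polynomial constant-factor algorithm was known for any $k\ge2$, and no superconstant lower bound for any fixed $k$.

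Strong hardness results are known for three different problems. Exact embedding is NP-hard if some distances are missing \cite{Sa}, or if the target is $l_\infty^3$ \cite{Ed}. Matou\v sek and Sidiropoulos \cite{MS} used topology to show that the \emph{multiplicative} distortion in $\R^k$ is hard to approximate within polynomial factors. For other measures of Euclidean fit in fixed dimension, there is an additive approximation scheme for least squares \cite{ABH}, and there are approximation schemes for the number of wrong entries \cite{Fan,EMVD}.

\sub{1.4. Our results and techniques.}
We show that $l_\infty$-FITTING-IN-$\R^k$ admits a polynomial constant-factor algorithm for $k=2$ (Theorem~\ref{plane}). We also show that it is NP-hard to approximate within an almost polynomial factor for $k\ge5$, and within a polynomial factor for $k\ge12$ (Theorem~\ref{hard}). We do not settle dimensions 3 and 4, and we make no attempt to optimize the constant for the plane.

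Both results rest on one observation. Moving an end of a segment of length $L$ sideways by $h\le L$ changes its length by about $h^2/L$. Thus, if a configuration lies near an affine subspace and distances are known up to 1, two transversal vectors of length $h$ can be compared only when they are within distance about $h^2$ of each other.

In the plane, a transversal direction is just a sign. Once one coordinate is computed, we face a seriation problem: to order the points along the other coordinate. The data force some pairs to be ordered alike. We satisfy these constraints in an arbitrary way and then solve a system of difference inequalities. This outline follows \cite{Ba,BDHI}, and forced relations play a similar role in \cite{ChSe}. The new point is that \emph{every} solution of the constraints works, so no search is needed. To prove it, we take an optimal embedding and change the signs of its oscillations scale by scale, using partitions of unity in the manner of Whitney \cite{St}.

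With $m\ge2$ transversal dimensions, the directions form a sphere $S^{m-1}$. We build dissimilarities whose embeddings describe slowly varying maps from a polyhedron to this sphere, with some values prescribed. Winding numbers and degrees of such maps survive even a very large error. For $m=2$, winding numbers on a system of ribbons in $\R^3$ encode the closest vector problem. For $m=3$, degrees can be made to satisfy quadratic equations. The use of extension problems to express Diophantine equations is due to \v Cadek et al.\ \cite{CKMVW}.

\section{Preliminary results}

The first two lemmas concern the plane. Let $M=d(a,b)>0$ be the largest value of $d$.

\begin{lemma}\label{tiny}
Let $d$ be integral. Either $\eps_2(d)=0$, and an exact embedding can be found in polynomial time, or $\eps_2(d)\ge c_0M^{-5}$ for an absolute constant $c_0>0$.
\end{lemma}

\begin{proof}
Put $\Gamma(x,y)=d(a,x)^2+d(a,y)^2-d(x,y)^2$. By Schoenberg's criterion \cite{Scho}, $\eps_2(d)=0$ if and only if $\Gamma$ is positive semidefinite of rank at most 2. In that case a Cholesky factorization of $\Gamma/2$ gives the embedding, with coordinates involving square roots.

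Otherwise $\Gamma$ has a nonzero minor of order 3 or a negative principal minor of order at most 2. This minor is an integer, so it differs by at least 1 from the corresponding minor for an optimal embedding. Since $\eps_2(d)\le M$, the entries of the two matrices are $O(M^2)$ and differ by $O(M\eps_2(d))$. Hence $1=O(M^5\eps_2(d))$.
\end{proof}

\begin{lemma}\label{first}
Put $u(x)=(d(a,x)^2+M^2-d(b,x)^2)/(2M)$. If $\eps_2(d)\le\eps\le M/2$, then there is $v:X\to\R$ such that $(u,v)$ has error at most $12\eps$.
\end{lemma}

\begin{proof}
Take an optimal embedding $(u^*,v)$ sending $a$ to the origin and $b$ to $(M^*,0)$, with $M^*\ge0$. Its distances are at most $3M/2$, so their squares differ from those of $d$ by at most $5\eps M/2$. The law of cosines gives $|2Mu-2M^*u^*|\le15\eps M/2$. Also $|2Mu^*-2M^*u^*|\le3\eps M$. Thus $|u-u^*|\le21\eps/4$, and replacing $u^*$ by $u$ changes each distance by less than $11\eps$.
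\end{proof}

For the lower bound we use the theorem of Dinur \cite{Di} on the closest vector problem in $l_\infty$. {\it There is $c>0$ such that, given an integer matrix $B$, an integer vector $t$ and a positive integer $R$ of total bit size $\ell$, it is NP-hard to distinguish between
\[
\text{\rm(yes)}\ \min_x\|Bx-t\|_\infty\le R
\qquad\text{and}\qquad
\text{\rm(no)}\ \min_x\|Bx-t\|_\infty>\gamma R,
\]
where $x$ ranges over integer vectors and $\gamma=\ell^{c/\log\log\ell}$.} (In \cite{Di} the factor is expressed through the dimension, which in that reduction is polynomially related to $\ell$.) We need a normal form.

\begin{lemma}\label{sets}
From $B,t,R$ one can construct in polynomial time sets $S_1,\dots,S_\mu\subseteq\{1,\dots,\nu\}$ such that the system
\begin{equation}\label{system}
\sum_{j\in S_i}x_j=1\qquad(i=1,\dots,\mu)
\end{equation}
has a solution in $\{0,\pm1\}^\nu$ in the yes case, and has no integer solution with $\max_j|x_j|\le\gamma/2$ in the no case.
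\end{lemma}

\begin{proof}
If $Bx-t=y$ has an integer solution with $\|y\|_\infty\le R$, then it has one with $\|x\|_\infty<2^L$, where $L$ is polynomial in $\ell$ \cite[Ch.~5]{Schr}. Substitute $x_i=\sum_{l<L}2^lx_{il}$ and $y_i=\sum_{2^l\le R}2^ly_{il}$. In the yes case the new system has a solution with values in $\{0,\pm1\}$. Conversely, an integer solution bounded by $\gamma/2$ gives $\|y\|_\infty\le\gamma R$.

It remains to change the form of the equations by adding variables. Rename the variables $x_1,\dots,x_q$. Add a variable $x_0$ with the equation $x_0=1$, and use it to make the other equations homogeneous. For such an equation $\sum_ja_jx_j=0$, write $a_j=\sum_{l=0}^{T}2^la_{jl}$ with $a_{jl}\in\{0,\pm1\}$. It holds if and only if there are integer carries $c_l$, with $c_0=c_{T+1}=0$, such that
\[
\sum_ja_{jl}x_j+c_l=2c_{l+1}\qquad(l=0,\dots,T).
\]
If all $|x_j|\le1$, then $|c_l|\le q+1$ by induction. We therefore replace each carry by a sum of $q+1$ new variables. All coefficients now lie in $\{0,\pm1,\pm2\}$.

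Equations $x+x'=0$ and $x'+x''=0$ supply as many negative and positive copies of a variable as we need. With them, every homogeneous equation says that a sum of distinct variables is 0. Finally, introduce one more variable constrained to equal 1, and add it to each of these sums. At every step, solutions with values in $\{0,\pm1\}$ extend to solutions of the same kind.
\end{proof}

\section{Orienting the pairs in the plane}\label{orient}

In this section $u:X\to\R$ is given, and the constants in $O(\cdot)$ are absolute. We assume:

\smallskip\noindent{\bf (H)} {\it There is $v:X\to\R$ such that $(u,v)$ has error at most $1$.}

\smallskip\noindent
Fix such a $v$, which is unknown to the algorithm. Let $\delta(x,y)$ be the distance between $x$ and $y$ in the embedding $(u,v)$. For an ordered pair $e=(x,y)$ of distinct elements, put $\Delta_e=v(y)-v(x)$.

\sub{3.1. Admissible orientations.}
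Let $q(x,y)=d(x,y)^2-(u(x)-u(y))^2$. For $e=(x,y)$ and $f=(x',y')$, put
\[
b(e,f)=\tfrac12\big(q(x,y')+q(y,x')-q(x,x')-q(y,y')\big),
\]
and let $\rho(e,f)$ be 1 plus the largest value of $d$ on $\{x,y,x',y'\}$. An \emph{orientation} assigns a sign $s(x,y)=-s(y,x)\in\{\pm1\}$ to every ordered pair. It is \emph{admissible} if
\[
s(e)=s(f)\quad\text{whenever}\quad b(e,f)\ge4\rho(e,f).
\]
We do not require transitivity. The definition involves only $d$ and $u$. For the analysis, let $E^+$ and $E^-$ be the sets of pairs $e$ with $\Delta_e>0$ for which $s(e)=1$ and $s(e)=-1$, respectively.

\begin{lemma}\label{adm}
Under {\rm(H)}, an admissible orientation exists. For any admissible orientation, $\Delta_e\Delta_f<8\rho(e,f)$ for all $e\in E^+$ and $f\in E^-$.
\end{lemma}

\begin{proof}
We have
\[
|q(x,y)-(v(x)-v(y))^2|=|d(x,y)^2-\delta(x,y)^2|\le2d(x,y)+1.
\]
Replacing each $q$ in $b(e,f)$ by the corresponding squared difference of $v$ gives exactly $\Delta_e\Delta_f$. Hence $|b(e,f)-\Delta_e\Delta_f|<4\rho(e,f)$. In particular, $b(e,f)\ge4\rho(e,f)$ implies $\Delta_e\Delta_f>0$, so any total order sorting $v$ defines an admissible orientation. If $s$ is admissible and $s(e)\ne s(f)$, then $b(e,f)<4\rho(e,f)$, which gives the second assertion.
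\end{proof}

\sub{3.2. Steepness.}
Fix any admissible orientation $s$. For $x\in X$ and $e=(y,y')$, let $\delta(x,e)=\max\{\delta(x,y),\delta(x,y')\}$. For integers $j\ge0$, define
\[
\kappa_j^\pm(x)=\max_{e\in E^\pm}\frac{2^j\Delta_e}{4^j+\delta(x,e)},
\qquad
\kappa_j(x)=\max\{\kappa_j^+(x),\kappa_j^-(x)\},
\]
where an empty maximum is 0. We call $\kappa_j(x)$ the \emph{steepness} at $x$ at scale $4^j$. Distant pairs are counted too, with a smaller weight.

Let $\psi(t)$ be 0 for $t\le4$, $\log_2(t/4)$ for $4\le t\le8$, and 1 for $t\ge8$. Put
\[
\sigma_j=\psi(\kappa_j^+)-\psi(\kappa_j^-),\qquad c_j=\sigma_j-\sigma_{j+1}.
\]
Then $|\sigma_j|\le1$, and $\sigma_j=0$ for all large $j$.

\begin{lemma}\label{steep}
For all $x,y\in X$ and $j\ge0$:
\begin{enumerate}
\item[\rm(i)] $\kappa_j(y)\le(1+4^{-j}\delta(x,y))\,\kappa_j(x)$ and $|c_j(x)-c_j(y)|=O(4^{-j}\delta(x,y))$;
\item[\rm(ii)] if $\kappa_j^\pm(x)\ge8$, then $\sigma_j(x)=\pm1$;
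\item[\rm(iii)] if $\kappa_j(x)\ge16$, then $c_j(x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the triangle inequality,
\[
4^j+\delta(x,e)\le(1+4^{-j}\delta(x,y))(4^j+\delta(y,e)).
\]
So the first inequality of (i) holds for $\kappa_j^+$ and $\kappa_j^-$ separately. The second follows because $\psi(t)$ is a Lipschitz function of $\log t$.

For $e\in E^+$ and $f\in E^-$ we have $\rho(e,f)\le2(1+\delta(x,e)+\delta(x,f))$. Lemma~\ref{adm} gives
\[
\frac{4^j\Delta_e\Delta_f}{(4^j+\delta(x,e))(4^j+\delta(x,f))}
\le\frac{\Delta_e\Delta_f}{4^j+\delta(x,e)+\delta(x,f)}<16.
\]
Thus $\kappa_j^+(x)\kappa_j^-(x)<16$, which proves (ii). Since $\kappa_{j+1}^\pm\ge\kappa_j^\pm/2$, assertion (iii) follows from (ii) applied at $j$ and $j+1$.
\end{proof}

\begin{lemma}\label{smooth}
For every $j\ge0$ there is $m_j:X\to\R$ such that $|v(x)-m_j(x)|=O(2^j\kappa_j(x))$ for all $x$, and
\[
|m_j(y)-m_j(x)|=O\big(2^{-j}\delta(x,y)\,\kappa_j(x)\big)
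\quad\text{whenever }\delta(x,y)\le4^j.
\]
\end{lemma}

\begin{proof}
Let $A$ be a maximal subset of $X$ whose mutual $\delta$-distances exceed $4^j$. For $p\in A$, take the weight $\max\{0,2\cdot4^j-\delta(x,p)\}$. At any $x$ these weights sum to at least $4^j$, and by a packing argument at most 25 of them are nonzero. Divide them by their sum to obtain $\phi_p(x)$. Then
\[
\sum_p|\phi_p(y)-\phi_p(x)|=O(4^{-j}\delta(x,y)).
\]
Put $m_j(x)=\sum_p\phi_p(x)v(p)$. We have
\begin{align*}
m_j(x)-v(x)&=\sum_p\phi_p(x)\,(v(p)-v(x)),\\
m_j(y)-m_j(x)&=\sum_p(\phi_p(y)-\phi_p(x))\,(v(p)-v(x)).
\end{align*}
When $\delta(x,y)\le4^j$, only points with $\delta(x,p)\le3\cdot4^j$ contribute. For them, the definition of $\kappa_j(x)$ applied to the pair $\{x,p\}$ gives $|v(p)-v(x)|\le4\cdot2^j\kappa_j(x)$.
\end{proof}

\sub{3.3. Realizing an admissible orientation.}
We now modify $v$ so that it follows $s$.

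\begin{proposition}\label{realize}
There is an absolute constant $C$ with the following property. Under {\rm(H)}, for every admissible orientation $s$ there is $v':X\to\R$ such that $(u,v')$ has error at most $C$, and
\[
s(x,y)\,(v'(y)-v'(x))>0\quad\text{whenever}\quad|u(x)-u(y)|<d(x,y)-C.
\]
\end{proposition}

\begin{proof}
Put $g_j=v-m_j$ and define $v'$ by the finite sum
\[
v'=\sum_{j\ge0}c_j\,g_j .
\]
Consider a pair $e=(x,y)$, ordered so that $\Delta=\Delta_e\ge0$. Put $\Delta'=v'(y)-v'(x)$ and $r=1+\delta(x,y)$. Let $J$ be the least integer with $4^J\ge r$. Set $t_j=2^j$ for $j<J$ and $t_j=2^{-j}r$ for $j\ge J$. Then all $t_j\le\sqrt r$, and $t_J>\sqrt r/2$. Using the pair $e$ itself, we get
\begin{equation}\label{lower}
\kappa_j^{s(e)}(x),\ \kappa_j^{s(e)}(y)\ \ge\ \frac{2^j\Delta}{4^j+r}\ \ge\ \frac{\Delta\,t_j}{2r}.
\end{equation}

Since $\sum_{j\ge J}c_j(x)=\sigma_J(x)$, we can write $\Delta'=\sigma_J(x)\Delta+\sum_jR_j$, where
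\[
R_j=\begin{cases}
c_j(y)g_j(y)-c_j(x)g_j(x),& j<J,\\
(c_j(y)-c_j(x))\,g_j(y)-c_j(x)\,(m_j(y)-m_j(x)),& j\ge J.
\end{cases}
\]
By Lemma~\ref{steep}(iii), $R_j=0$ unless $\kappa_j(x)<16$ or $\kappa_j(y)<16$. By \eqref{lower}, this requires $\Delta\,t_j<32r$.

We claim that $R_j=O(t_j)$. For $j<J$, each product $c_jg_j$ vanishes unless the steepness at its point is below 16, and then it is $O(2^j)$ by Lemma~\ref{smooth}. For $j\ge J$ and $R_j\ne0$, both steepnesses are below 32 by Lemma~\ref{steep}(i). That lemma and Lemma~\ref{smooth} then bound both terms of $R_j$ by $O(2^{-j}r)$.

The $t_j$ form two geometric progressions, so
\begin{equation}\label{main}
\Delta'=\sigma_J(x)\Delta+O\big(\min\{\sqrt r,\ r/\Delta\}\big),
\end{equation}
with $r/0=\infty$. If $\Delta<32\sqrt r$, then $\Delta^2$ and $\Delta'^2$ are both $O(r)$. If $\Delta\ge32\sqrt r$, then \eqref{lower} gives $\kappa_J^{s(e)}(x)\ge8$. Hence $\sigma_J(x)=s(e)$, and \eqref{main} becomes
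\begin{equation}\label{sign}
s(e)\Delta'=\Delta+O(r/\Delta).
\end{equation}
In both cases $|\Delta'^2-\Delta^2|=O(r)$. So replacing $v$ by $v'$ changes the squared distance between $x$ and $y$ by $O(1+\delta(x,y))$, and the distance itself by $O(1)$.

Finally, let $C\ge2$ and $|u(x)-u(y)|<d(x,y)-C$. Then $\delta(x,y)-|u(x)-u(y)|>C-1$, so $\Delta^2\ge(C-1)\delta(x,y)\ge(C-1)r/2$. If $C$ is large enough, \eqref{sign} applies and its right side is positive.
\end{proof}

\section{Encoding maps into spheres}

\noindent{\bf 4.1. From extension problems to dissimilarities.}
Write $k=b+m$ with $m\ge2$, and let $S$ be the unit sphere of $\R^m$. Let $K$ be a large integer depending only on $k$. In this section, constants in $O(\cdot)$ may depend on $k$ but not on $K$. For positive integers $G$ (the gap) and $N$, put
\[
h=KG,\qquad H=KNh^2,\qquad F=3Hh,\qquad D=NF.
\]
Note that $GD=3H^2/K^2$.

Let $P\subseteq Y\subseteq[0,D]^b$ be compact sets, and let $U$ consist of the points of $Y$ at distance less than $F/3$ from $P$. Let $\omega:U\to S$ be a map whose restriction to $P$ is onto and $1/h$-Lipschitz. Choose a finite \emph{sample} $Q\subseteq Y$ such that every point of $Y$ is within distance 1 of $Q$, and every point of $P$ is within distance 1 of $Q\cap P$.

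The set $X$ contains \emph{anchors} $a_0,\dots,a_b$, two elements $p^0,p^1$ for each $p\in Q$, and a third element $p^2$ for each $p\in Q\cap P$. Any map $\theta:Y\to S$ extending $\omega$, continuous or not, defines $z_\theta:X\to\R^b\times\R^m$ by
\begin{gather*}
z_\theta(a_0)=(0,0),\qquad z_\theta(a_i)=(De_i,0),\\
z_\theta(p^0)=(p,0),\qquad z_\theta(p^1)=(p,h\theta(p)),\qquad z_\theta(p^2)=(p,H\omega(p)),
\end{gather*}
where $e_1,\dots,e_b$ is the standard basis. The first component of $z_\theta(x)$ is the \emph{base} of $x$.

Let $\theta_0$ be an extension of $\omega$ that is constant outside $U$. Define $d(x,y)=|z_{\theta_0}(x)-z_{\theta_0}(y)|$, with one exception:
\[
d(p^1,q^1)=|p-q|\qquad(p,q\in Q).
\]
Then replace each off-diagonal value by a nonnegative integer within distance 1 of it.

\begin{proposition}\label{encode}
{\rm(i)} If $\omega$ extends to a map $Y\to S$ with Lipschitz constant $\Lambda/h^2$, then $\eps_k(d)\le\Lambda+3$.

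\noindent{\rm(ii)} If $\eps_k(d)\le G$, then there is a continuous $f:Y\to S$ such that $|f-\omega|<1$ on $P$, and $|f(y)-f(y')|<1$ whenever $|y-y'|\le1$.
\end{proposition}

\begin{proof}
(i) Let $\theta$ be the extension, and compare $z_\theta$ with $d$ before rounding. Only two kinds of pairs can have an error. For $p^1,q^1$ it is at most
\[
\frac{h^2|\theta(p)-\theta(q)|^2}{2|p-q|}\le\Lambda,
\]
because $|\theta(p)-\theta(q)|\le2$. For $p^2,q^1$ with $q\notin U$, the two squared distances differ by at most $4Hh$, and both distances are at least $F/3=Hh$. So the error is at most 2. Rounding adds at most 1.

(ii) Let $z$ have error at most $G$, with $z(a_0)=0$. All distances are $O(D)$, so their squares are correct up to $O(GD)$. By polarization,
\[
\langle z(a_i),z(x)\rangle=Dp_i+O(GD)\qquad(1\le i\le b)
\]
for every $x\in X$ with base $p$. In particular, the Gram matrix of the vectors $z(a_i)/D$ is within $O(G/D)$ of the identity. Gram--Schmidt orthogonalization moves them by $O(G/D)$. In the resulting orthonormal coordinates, the first $b$ coordinates of $z(x)$ equal $p+O(G)$. We replace them by $p$. Thus $z(x)=(p,w(x))$ with $w(x)\in\R^m$, and the error is $O(G)$. Put
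\[
\xi(p)=\frac{w(p^1)-w(p^0)}h\quad(p\in Q),\qquad
\tau(p)=\frac{w(p^2)-w(p^0)}H\quad(p\in Q\cap P).
\]
These vectors have length $1+O(1/K)$. If $|p-q|\le4$, then $d(p^0,q^0)$ and $d(p^1,q^1)$ are at most 5, so
\begin{equation}\label{slow}
|\xi(p)-\xi(q)|=O(1/K).
\end{equation}

Now let $p,q\in Q\cap P$. Squared distances are correct up to $O(GD)=O(H^2/K^2)$. Therefore
\[
|w(p^0)-w(q^0)|=O(H/K),\qquad
|w(p^2)-w(q^2)|=H|\omega(p)-\omega(q)|+O(H/K),
\]
and so $\langle\tau(p),\tau(q)\rangle=\langle\omega(p),\omega(q)\rangle+O(1/K)$. Each standard basis vector of $\R^m$ is within $1/h$ of some $\omega(q)$ with $q\in Q\cap P$. Orthogonalize the corresponding $m$ vectors $\tau(q)$ and take the result as coordinate axes. Then $\tau(p)=\omega(p)+O(1/K)$ on $Q\cap P$.

Next, let $\hat\tau=\tau(p)/|\tau(p)|$. The distances among $p^0,p^1,p^2$ give
\[
h\langle\xi(p),\hat\tau\rangle\ \ge\ |H\tau(p)|-|H\tau(p)-h\xi(p)|\ =\ h+O(G).
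\]
Hence $|\xi(p)-\hat\tau|=O(K^{-1/2})$, and
\begin{equation}\label{pinned}
|\xi(p)-\omega(p)|=O(K^{-1/2})\qquad(p\in Q\cap P).
\end{equation}

Let $f(y)$ be the unit vector in the direction of $\sum_{p\in Q}\max\{0,2-|y-p|\}\,\xi(p)$. By \eqref{slow}, this sum does not vanish, $f$ is continuous, and $|f(y)-\xi(p)|=O(1/K)$ whenever $|y-p|\le2$. For large $K$, both assertions now follow from \eqref{pinned}, the density of the sample, and the Lipschitz bound on $\omega$.
\end{proof}

\sub{4.2. Ribbons and winding numbers.}
Let $m=2$ and $b\ge3$. We identify $S$ with the unit complex numbers and write $\chi(t)=\exp(2\pi\sqrt{-1}\,t)$. Given a system \eqref{system}, put $N=2\nu+\mu+2$. We describe $Y\subset\R^3\subseteq\R^b$ in coordinates measured in units of $F$.

The variable $x_j$ is represented by the \emph{ribbon} $[2j,2j+1]\times\{0\}\times[0,\mu]$. From its bottom unit square we remove a concentric open square, the \emph{hole}, whose side is $2h^2$ in the original units.

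Equation $i$ is represented by a \emph{comb} in the horizontal plane at height $i$. It is the union of the bar $[0,2\nu+1]\times[1,2]$ and the teeth $[2j,2j+1]\times[0,1]$ for $j\in S_i$. The tip of each tooth is a cross-section of a ribbon.

Let $Y$ be the union of the ribbons and the combs. Let $P$ consist of the two vertical sides and the bottom side of each ribbon, together with the boundary of each comb except the interiors of the tips.

Let $\lambda(t)$ be 0 for $t\le1/3$, 1 for $t\ge2/3$, and linear in between. For $p\in U$, put $\omega(p)=\chi(\lambda(p_1))$ if $p_2\ge3/2$, and $\omega(p)=1$ otherwise. On $P$, the map $\omega$ winds once along each edge $I_i=[0,1]\times\{2\}\times\{i\}$ and equals 1 elsewhere. It is $O(1/F)$-Lipschitz there. As the sample, take the points of $Y$ with half-integer coordinates in the original units.

\begin{lemma}\label{ribbons}
If \eqref{system} has a solution in $\{0,\pm1\}^\nu$, then $\eps_k(d)=O(1)$. If $\eps_k(d)\le G$, then \eqref{system} has an integer solution with $\max_j|x_j|\le2h^2$.
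\end{lemma}

\begin{proof}
Let $x$ be a solution in $\{0,\pm1\}^\nu$. Apart from the holes, $Y$ is a union of unit lattice squares. Direct their edges along the positive axes, and label them by integers as follows:
\begin{itemize}
\item the cross-sections of ribbon $j$ at heights $1,\dots,\mu$, and the edges joining its teeth to the bars, get $x_j$;
\item each $I_i$ gets 1;
\item the edge $\{l\}\times[1,2]\times\{i\}$, for $l\ge1$, gets $1-\sum_{j\in S_i,\,2j<l}x_j$;
\item all other edges get 0.
\end{itemize}
By \eqref{system}, all edges of $P$ other than the $I_i$ have label 0. On an edge with label $\alpha$ and parameter $t\in[0,1]$, define $\theta=\chi(\alpha\lambda(t))$.

Consider a square without a hole, with coordinates $(t,t')\in[0,1]^2$. Let $\alpha,\alpha'$ be the labels of its sides $t'=0,1$, and $\beta,\beta'$ those of its sides $t=0,1$. The labels were chosen so that $\alpha'-\alpha=\beta'-\beta$. Therefore
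\[
\theta(t,t')=\chi\big(\alpha\lambda(t)+\beta\lambda(t')+(\alpha'-\alpha)\lambda(t)\lambda(t')\big)
\]
extends the boundary values. Within distance $1/3$ of a side, $\theta$ equals its value at the nearest point of that side. In particular, it equals 1 within distance $1/3$ of a vertex.

On a square with a hole, let $\theta$ be constant along rays from the center. It differs from 1 only in the triangle spanned by the center and the middle third of the top side. This triangle is at distance at least $1/3$ from $P$. Hence $\theta=\omega$ on all of $U$.

In the original units, the Lipschitz constant of $\theta$ is $O(\nu/F)=O(h^{-2})$ on a square without a hole, and $O(h^{-2})$ on a square with a hole. If $p,q$ lie in distinct intersecting squares, there is a common point of the squares whose coordinates are between those of $p$ and $q$. If the squares are disjoint, then $|p-q|\ge F$. So $\theta$ is $O(h^{-2})$-Lipschitz on $Y$, and Proposition~\ref{encode}(i) applies.

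Conversely, let $f$ be given by Proposition~\ref{encode}(ii). Since $|f/\omega-1|<1$ on $P$, we have $f/\omega=\chi(\varphi)$ for a continuous real function $\varphi$ on $P$. Extend $\varphi$ continuously to $Y$ and put $g=f/\chi(\varphi)$. Then $g=\omega$ on $P$, and $g$ has the same winding number as $f$ on every closed curve.

As $g=1$ on both vertical sides of ribbon $j$, it has an integer winding number $x_j$ along a cross-section. By continuity, $x_j$ is the same at all heights in $[1,\mu]$. Comb $i$ is a topological disk, so the winding number of $g$ on its boundary is 0. This number is $\sum_{j\in S_i}x_j-1$. Thus $x$ solves \eqref{system}.

Finally, the winding number of $f$ around the hole of ribbon $j$ is $\pm x_j$. The boundary of the hole consists of $8h^2$ segments of length 1 in the original units. On each of them, the argument of $f$ changes by less than $\pi/3$. Hence $|x_j|\le2h^2$.
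\end{proof}

\sub{4.3. Products of spheres and degrees.}
Now let $m=3$ and $b\ge9$. We use positive one-in-three satisfiability: it is NP-complete to decide whether a system of equations $x_i+x_j+x_l=1$, each on three distinct variables, has a solution with values in $\{0,1\}$ \cite{Scha}. For each variable $x_j$, add a variable $x_j'$ and the equation $x_j+x_j'=1$.

Let $\Sigma$ be the oriented boundary of a tetrahedron, let $o$ be one of its vertices, and fix a Lipschitz homeomorphism $\iota:\Sigma\to S$ of degree 1. We build a 4-dimensional simplicial complex from three kinds of pieces.
\begin{itemize}
\item One collar $\Sigma\times[0,1]$, with ends $P=\Sigma\times\{0\}$ and $\Sigma_0=\Sigma\times\{1\}$.
\item For each $j$, a copy of $\Sigma\times\Sigma$. Its spheres $\Sigma\times\{o\}$ and $\{o\}\times\Sigma$ represent $x_j$ and $x'_j$.
\item For each equation with $r\in\{2,3\}$ variables, a 3-sphere with $r+1$ disjoint balls removed. Its boundary components are glued to $\Sigma_0$ and to the spheres of the $r$ variables. Orientations are chosen so that its boundary is the sum of these $r$ spheres minus $\Sigma_0$.
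\end{itemize}
We use fixed triangulations in which the glued spheres are induced subcomplexes isomorphic to $\Sigma$. In the last kind of piece, collars keep distinct boundary components at least three edges apart, so the result is a simplicial complex. Its number $V$ of vertices is linear in the size of the system.

Send the vertices to the points $(t,t^2,\dots,t^9)$, $t=1,\dots,V$. Any ten of these are affinely independent, so this embeds the complex in $\R^9$. Moreover, by Cramer's rule, the $l_1$-distance between the barycentric coordinates of two points is at most $V^{O(1)}$ times their Euclidean distance. Dilate by an integer $V^{O(1)}$ so that the Euclidean distance is the larger of the two. The complex then lies in $[0,N]^9$ with $N=V^{O(1)}$. Dilate again by $F$ to obtain $Y$.

The set $U$ lies in the collar. We let $\omega$ be the projection to $\Sigma$ followed by $\iota$, which is $O(1/F)$-Lipschitz on $P$. A barycentric grid in each simplex gives a sample with $O(VD^4)$ points. Since $D=3K^4N^2G^3$ and $K$ is fixed,
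\begin{equation}\label{size}
n\le V^{O(1)}G^{12}.
\end{equation}

\begin{lemma}\label{products}
If the system has a solution with values in $\{0,1\}$, then $\eps_k(d)=O(1)$. Otherwise $\eps_k(d)>G$.
\end{lemma}

\begin{proof}
Given a solution, define $\theta$ on the collar by the same formula as $\omega$. On the $j$th copy of $\Sigma\times\Sigma$, project onto the factor whose variable equals 1 and apply $\iota$. On the sphere of a variable, $\theta$ is then $\iota$ if the variable is 1, and the constant $\iota(o)$ if it is 0.

On the boundary of each equation piece, $\theta$ has total degree 0. By Hopf's theorem \cite{GP}, a map of degree 0 from the boundary of a compact connected oriented 3-manifold to $S^2$ extends over the manifold. By approximation, the extension can be taken Lipschitz. Only five different boundary maps occur, so $\theta$ can be chosen $O(1)$-Lipschitz in barycentric coordinates on every simplex.

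The same bound holds on the whole complex. Indeed, if two points are at barycentric distance $t<1$, their simplices have a common face containing a point within $O(t)$ of both. Thus $\theta$ is $O(1/F)$-Lipschitz on $Y$, and Proposition~\ref{encode}(i) gives $\eps_k(d)=O(1)$.

Conversely, suppose $\eps_k(d)\le G$ and take $f$ from Proposition~\ref{encode}(ii). On $P$ it is nowhere antipodal to $\omega$, so it has degree 1 on $P$, and hence on $\Sigma_0$. Let $x_j,x_j'$ be its degrees on the spheres of the variables. The total degree on the boundary of an equation piece is 0, so these integers satisfy all the equations.

Let $\zeta$ be the positive generator of $H^2(S;\mathbb Z)$. On the $j$th copy of $\Sigma\times\Sigma$ we have $f^*\zeta=x_j\alpha+x'_j\alpha'$, where $\alpha,\alpha'$ are the generators coming from the two factors. They satisfy $\alpha^2=\alpha'^2=0$, and $\alpha\alpha'=\alpha'\alpha$ generates $H^4(\Sigma\times\Sigma;\mathbb Z)\cong\mathbb Z$. Since $\zeta^2=0$,
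\[
0=(f^*\zeta)^2=2x_jx'_j\,\alpha\alpha'.
\]
So $x_jx'_j=0$. Together with $x_j+x'_j=1$, this gives $x_j\in\{0,1\}$.
\end{proof}

\section{The algorithm and the limits of approximation}

We first assemble the algorithm for the plane. For a guess $\eps>0$, the procedure {\sf Fit}$(\eps)$ works as follows.
\begin{enumerate}
\item If $M\le2\eps$, map all elements to one point and stop. Otherwise compute $u$ as in Lemma~\ref{first}, and take $12\eps$ as the unit of length.
\item Find an admissible orientation $s$. Its constraints say that certain signs are equal or opposite, so a graph search does this in $O(n^4)$ steps. Reject if there is none.
\item Let $C$ be the constant of Proposition~\ref{realize}. For each pair $x,y$, put $l=|u(x)-u(y)|$, and reject if $l>d(x,y)+C$. Otherwise impose
\[
|v'(y)-v'(x)|\le\Big\lceil\sqrt{(d(x,y)+C)^2-l^2}\,\Big\rceil.
\]
If $l<d(x,y)-C$, impose also
\[
s(x,y)\,(v'(y)-v'(x))\ge\Big\lfloor\sqrt{(d(x,y)-C)^2-l^2}\,\Big\rfloor.
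\]
\item Solve these difference inequalities by the Bellman--Ford algorithm. Return $(u,v')$, or reject if there is no solution.
\end{enumerate}
The main procedure first tests whether $\eps_2(d)=0$, using Lemma~\ref{tiny}. If not, it starts from the largest power of two $\eps\le c_0M^{-5}$ and doubles $\eps$ until {\sf Fit}$(\eps)$ returns a map.

\begin{theorem}\label{plane}
This is a polynomial-time constant-factor approximation algorithm for $l_\infty$-{\rm FITTING-IN-}$\R^2$.
\end{theorem}

\begin{proof}
Any solution of the inequalities has error at most $C+1$ in the new units, since rounding affects a distance by at most 1. Thus a map returned by {\sf Fit}$(\eps)$ has error at most $12(C+1)\eps$.

Suppose $\eps\ge\eps_2(d)$ and the procedure passes Step 1. Then (H) holds by Lemma~\ref{first}, and Step 2 succeeds by Lemma~\ref{adm}. Whichever orientation it finds, Proposition~\ref{realize} shows that Steps 3 and 4 succeed. By Lemma~\ref{tiny}, the first guess is at most $\eps_2(d)$. So the first successful guess is at most $2\eps_2(d)$, and the approximation factor is $24(C+1)$. There are $O(1+\log M)$ guesses, each requiring $O(n^4)$ operations on numbers of polynomial size.
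\end{proof}

We conclude with the lower bounds.

\begin{theorem}\label{hard}
For every fixed $k\ge5$ there is $c>0$ such that $\eps_k(d)$ is NP-hard to approximate within a factor $n^{c/\log\log n}$. For every fixed $k\ge12$ and $\eta>0$, it is NP-hard to approximate within a factor $n^{1/12-\eta}$. Both statements hold even if $d$ is a metric.
\end{theorem}

\begin{proof}
Let $k\ge5$. Take a sufficiently large closest vector instance of size $\ell$ and gap $\gamma$. Apply Lemma~\ref{sets}, and then the construction of Section~4.2 with $b=k-2$ and $G=\lfloor\sqrt\gamma/(2K)\rfloor$. This takes polynomial time, and $2h^2\le\gamma/2$. By Lemma~\ref{ribbons}, $\eps_k(d)=O(1)$ in the yes case and $\eps_k(d)>G$ in the no case. As $n\le\ell^{O(1)}$, the ratio exceeds $n^{c/\log\log n}$ for some $c>0$.

For $k\ge12$, use the construction of Section~4.3 with $b=k-3$, taking for $G$ a large fixed power of $V$. Lemma~\ref{products} gives a ratio $\Omega(G)$, which exceeds $n^{1/12-\eta}$ by \eqref{size}.

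To obtain metrics, let $E$ be a positive integer constant bounding the error in the yes case. Let $d'$ be the shortest-path metric of the complete graph with edge lengths $d+E$. If $z$ has error at most $E$, then $|z(x)-z(y)|\le d'(x,y)\le d(x,y)+E$, so $\|d-d'\|_\infty\le E$. If this last inequality fails, we know that the instance is negative. If it holds, then $|\eps_k(d')-\eps_k(d)|\le E$, and the gap is preserved up to a constant factor.
\end{proof}

\end{document}
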